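# A common generalization of the edge and vertex isoperimetric inequalities for the Hamming cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how cheaply the Hamming cube can be separated when both edges and vertices may be deleted. Kahn and Park conjectured an inequality for this problem that would contain both of Harper's isoperimetric theorems. We prove it exactly for bisections, in every dimension. At other densities, down to exponentially small ones, we prove a single inequality with equality for both subcubes and Hamming balls. We also determine the full asymptotic trade-off between deleted edges and deleted vertices at every fixed density. The general Kahn–Park conjecture turns out to be false, even asymptotically, but true up to an absolute constant.

## 1. Introduction

Let $Q_n=\{0,1\}^n$, with uniform measure $\mu$. Throughout, $(A,B,W)$ is a partition of $Q_n$, and $e(A,B)$ is the number of edges between $A$ and $B$. Let $\nabla_n(a)$ and $\partial_n(a)$ be the least edge boundary and the least outer vertex boundary of a set of size $a$. The first was determined by Harper, Lindsey, Bernstein and Hart (see [9, 11]), and subcubes are extremal. The second was determined by Harper [10], and Hamming balls are extremal.

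As their "maximal guess", Kahn and Park [12, Conjecture 1.4] proposed that
$$\frac{e(A,B)}{\nabla_n(a)}+\frac{|W|}{\partial_n(a)}\ge1\qquad\text{whenever }|A|=a.\tag{KP}$$

**Previous results.** Work so far has concerned their weaker Conjecture 1.3, that $e(A,B)+K\sqrt n\,|W|\ge2^{n-1}$ when $|A|=2^{n-1}$. Kahn and Park proved this with $n^{\log_2(3/2)}$ in place of $K\sqrt n$. The exponent was lowered to $0.53$ by Beltran, Ivanisvili and Madrid [1], and to $0.50057$ by Durcik, Ivanisvili and Roos [4]. Durcik, Ivanisvili, Roos and Xie [5] then gave a computer-assisted proof with $K=1$. All of these results come from dimension-free inequalities of Talagrand's type [15], which are not tight for Hamming balls.

**New results.** First, (KP) holds exactly for bisections.

**Theorem 1.** *For every $n\ge1$, if $|A|=2^{n-1}$ then*
$$\frac{e(A,B)}{2^{n-1}}+\frac{|W|}{\binom n{\lfloor n/2\rfloor}}\ge1 .$$

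Equality holds for a half-cube with $W=\emptyset$. It also holds when $A$ is defined by majority on $n$ or $n-1$ coordinates, whichever is odd, and $W$ is its vertex boundary.

For other sizes we interpolate linearly between the extremal sets. Let $T:[0,1]\to\mathbb R$ be the piecewise linear function with $T(0)=0$ and $T(2^{-j})=j2^{-j}$ for $j\ge0$. Let $I_n$ be the piecewise linear function with $I_n(0)=0$ and
$$I_n\Big(2^{-n}\tbinom n{\le \ell}\Big)=2^{-n}\tbinom n\ell\qquad(0\le\ell\le n).$$

**Theorem 2.** *There is an absolute constant $\kappa>0$ such that, with $b=\mu(B\cup W)$,*
$$e(A,B)+t|W|\ge2^n\min\{T(b),\,tI_n(b)\}\qquad(0\le t\le\kappa n).\tag{1}$$
*Moreover, if $2^{-\kappa n}\le b\le\frac12$, then*
$$\frac{e(A,B)}{T(b)}+\frac{|W|}{I_n(b)}\ge2^n.\tag{2}$$

Equality holds in (2) when $B$ is a subcube and $W=\emptyset$. It also holds when $B\cup W$ is a Hamming ball and $W$ is its outermost sphere.

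Next we solve the problem asymptotically at every density. Let $\varphi,\Phi$ be the standard normal density and distribution function. Let $G=\varphi\circ\Phi^{-1}$ be the Gaussian isoperimetric profile, and let $\operatorname{Tak}(v)=\sum_{i\ge0}2^{-i}\operatorname{dist}(2^iv,\mathbb Z)$ be Takagi's function. For $\alpha\in[0,1]$ and $\omega\ge0$ define
$$\mathcal E(\alpha,\omega)=\min\sum_{i=1}^3\theta_i\operatorname{Tak}(p_i),$$
where the minimum is over probability vectors $(\theta_1,\theta_2,\theta_3)$ and $0\le p_1\le p_2\le p_3\le1$ satisfying
$$\sum_i\theta_ip_i=\alpha,\qquad (p_2-p_1)G(\theta_1)+(p_3-p_2)G(\theta_3)\le\omega .$$

**Theorem 3.** *If partitions of $Q_n$ satisfy $\mu(A_n)\to\alpha$ and $\limsup\frac{\sqrt n}2\mu(W_n)\le\omega$, then*
$$\liminf2^{-n}e(A_n,B_n)\ge\mathcal E(\alpha,\omega).$$
*For some such sequence of partitions, $2^{-n}e(A_n,B_n)\to\mathcal E(\alpha,\omega)$.*

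Finally, let $R_n(a)\le1$ be the minimum of the left side of (KP).

**Theorem 4.**

1. *There is an absolute $c>0$ with $R_n(a)\ge c$ for all $n$ and all $0<a<2^n$.*
2. *Fix $j\ge1$. If $a/2^n$ tends to $2^{-j}$ or $1-2^{-j}$, then $R_n(a)\to1$.*
3. *Fix a sufficiently large $j$. If $a/2^n\to\frac12-2^{-j}$, then $\limsup R_n(a)<1$.*

**Method.** We induct on the dimension, as in [15, 12], but with a truncated boundary functional and a profile that depends on the dimension. After shifting, one section of the set lies in the interior of the other, much as in Frankl's proof of the Kruskal–Katona theorem [7]. The sections are therefore at least as unbalanced as those of a fractional Hamming ball, in the sense of Bollobás and Leader [2]. By concavity, only two splits remain to be checked: the ball split and the most unbalanced one. No computer assistance is used.

## 2. Preliminaries

### Compression

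For $\xi\in C\subseteq Q_n$, let $h_C(\xi)$ be the number of neighbours of $\xi$ outside $C$. Put
$$\Psi_t(C)=2^{-n}\sum_{\xi\in C}\min\{h_C(\xi),t\}.$$
Thus $2^n\Psi_t(C)$ is the minimum of $e(A,B)+t|W|$ over partitions with $B\cup W=C$.

Call a set *compressed* if it is closed under changing a 1 to a 0, and under exchanging a 1 with a later 0.

**Lemma 5.** *Without changing the sizes of the parts or increasing $e(A,B)$, we can make $B$ and $B\cup W$ compressed. In particular, among sets of a given size, $\Psi_t$ is minimized by a compressed set.*

*Proof.* This is standard shifting. Label $A,W,B$ by $0,1,2$. An edge with label difference $d$ contributes $(|d|-1)_+$ to $e(A,B)$, which is convex in $d$.

Consider a coordinate flip or a transposition of two coordinates. In each pair of vertices that it exchanges, give the larger label to the vertex of smaller weight $\sum_i(n+1-i)\xi_i$. For two disjoint edges exchanged by the map, convexity shows that their total contribution does not increase. The total contribution of all other edges is unchanged.

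Each nontrivial operation decreases the sum of label times weight. So the process ends, and then $B$ and $B\cup W$ are compressed. ∎

Let $C$ be compressed, with sections $C_0,C_1$ according to the first coordinate. Write $Y=\mu(C_0)$ and $X=\mu(C_1)$, measured in the smaller cube. Every vertex of $C_1$, together with all its neighbours, belongs to $C_0$. Hence $X\le Y-\Psi_1(C_0)$, and
$$2\Psi_t(C)=\Psi_t(C_1)+\Psi_{t-1}(C_0)+Y-X\qquad(t\ge1).\tag{3}$$

### Binomial notation

Let $f_N(s)=2^{-N}\binom N{\lfloor s\rfloor}$. This is a probability density on $[0,N+1]$, symmetric and unimodal about the midpoint. Its distribution function $F_N$ satisfies
$$I_N(F_N(r))=F_N(r)-F_N(r-1)\quad(0\le r\le N+1),\qquad 2F_N(r)=F_{N-1}(r)+F_{N-1}(r-1).$$

We will use the profile $I_N$ for subsets of $Q_{N+1}$. This shift makes Theorem 1 exact in even dimensions.

For $N\ge1$, abbreviate $f_{N-1},F_{N-1},I_{N-1}$ to $f,F,I$. The *radius* of $v\in[0,1]$ is the $s\in[0,N]$ with $F(s)=v$. The ratio
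$$\chi(s)=\frac{f(s-1)}{f(s)}=\frac{\lfloor s\rfloor}{N-\lfloor s\rfloor}\qquad(0\le s<N)$$
is nondecreasing, and $I'(F(s))=1-\chi(s)$. So $I$ is concave, the functions $v-I(v)$ and $v/I(v)$ are nondecreasing, and $(1-v)/I(v)$ is nonincreasing.

Put $\sigma_j=4^j/\big(2\binom{2j}j\big)$. Then $\sigma_0=\frac12$, $\sigma_1=1$, $\sigma_2=\frac43$ and $\sigma_4<2$. The increments $\sigma_{j+1}-\sigma_j=\sigma_j/(2j+1)$ decrease. They are therefore at most $\frac12$, and at most $\frac13$ for $j\ge1$. Since $\sigma_{j+1}^2-\sigma_j^2=\sigma_j^2(4j+3)/(2j+1)^2$, induction gives
$$\sigma_j^2\le\frac{4j+1}5,\qquad\sigma_{j+1}^2-\sigma_j^2\le\frac45\qquad(j\ge1).\tag{4}$$

Direct evaluation gives
$$F(N/2)=\tfrac12,\qquad F(N/2\pm1)=\tfrac12\pm\frac1{2\sigma_{\lceil N/2\rceil}}.\tag{5}$$
Consequently
$$\frac v{I(v)}\le\sigma_{\lceil N/2\rceil}\ \text{ if }0<v\le\tfrac12,\qquad \frac{1-v}{I(v)}\le\sigma_{\lceil N/2\rceil}-1\ \text{ if $v$ has radius}\ge\tfrac N2+1.\tag{6}$$

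**Standing notation.** Given $b=F_N(r)$ with $0\le r\le N+1$, put
$$k=N+1-r,\qquad y=F(r),\quad x=F(r-1),\quad u=F(r-2),\qquad d_0=y-x,\quad d_1=x-u.$$
Let $m=x/d_1\ge1$ if $x>0$, and let $m=0$ if $x=0$. Then
$$2b=x+y,\qquad 2I_N(b)=d_0+d_1,\qquad d_1=I(x),\qquad d_0\le I(y),$$
with $d_0=I(y)$ if $r\le N$. In particular, concavity gives $I_N\le I_{N-1}$.

For fixed $j$, the probability $2^{-N}\binom Nj$ is largest at $N=2j$. By symmetry $I_N(b)=\int_k^{k+1}f_N$, and also $I_N(b)\le\max f_N$. These facts give
$$2I_N(b)\le1/\sigma_{\lfloor k\rfloor},\qquad 2I_N(b)\le1/\sigma_{\lceil N/2\rceil}.\tag{7}$$

If $r\le N/2$, then $f\ge d_1$ almost everywhere on $[r-1,N/2+1]$. Therefore:
$$\text{if $r\le N/2$ and $v\in[y,2b]$ has radius $\rho<N/2+1$, then }\rho\le r+m.\tag{8}$$

The next lemma includes a form of Harper's vertex inequality.

**Lemma 6.** *If $C\subsetneq Q_{N+1}$ has measure $b$, then $\Psi_1(C)\ge I_N(b)$. If also $N\ge1$ and $C$ is compressed, then $X\le x$.*

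*Proof.* We induct on $N$, the case $N=0$ being immediate. We may assume that $C$ is compressed. If $Y<y$, then $C_0$ is a proper subset of its cube, so
$$X\le Y-I(Y)\le y-I(y)\le x.$$
This contradicts $X+Y=x+y$. Hence $Y\ge y$ and $X\le x$. Since $I'\le1$, (3) gives
$$2\Psi_1(C)\ge I(X)+2b-2X\ge I(x)+2b-2x=d_0+d_1.\qquad∎$$

## 3. The induction step

Let $T_j(v)=(j-1)v+2^{-j}$. Then $T=\inf_{j\ge0}T_j$, and $T=T_j$ on $[2^{-j-1},2^{-j}]$. Note that $T_0(v)=1-v$ and $T_1=\frac12$.

Throughout this section, $U$ is either $T_0$ or $T$, and we assume
$$N\ge1,\qquad0<b<1,\qquad t>1,\qquad tI_N(b)\le\min\{U(b),\tfrac12\}.\tag{9}$$

**Lemma 7.** *Let $C\subset Q_{N+1}$ be compressed, of measure $b$. Suppose that its sections satisfy*
$$\Psi_t(C_1)\ge\min\{U(X),tI(X)\},\qquad\Psi_{t-1}(C_0)\ge\min\{U(Y),(t-1)I(Y)\}.$$
*Suppose also that*

- **(H1)** *$td_1\le U(x)$, if $r\le N$;*
- **(H2)** *$(t-1)I(2b)+2b\ge2tI_N(b)$, if $b<\frac12$.*

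*Then $\Psi_t(C)\ge tI_N(b)$.*

*Proof.* By (3), $2\Psi_t(C)\ge\Gamma(X)$, where
$$\Gamma(v)=\min\{U(v),tI(v)\}+\min\{U(2b-v),(t-1)I(2b-v)\}+2b-2v.$$
This function is concave, and Lemma 6 gives $\max\{0,2b-1\}\le X\le x$. So it suffices to prove $\Gamma\ge2tI_N(b)$ at the two endpoints.

Let $j=0$ if $U=T_0$, and let $j\ge0$ be arbitrary if $U=T$. In both cases (9) gives $tI_N(b)\le\min\{T_j(b),T_{j+1}(b)\}$.

*Left endpoint.* If $b\ge\frac12$, then $\Gamma(2b-1)\ge2-2b\ge2tI_N(b)$. If $b<\frac12$, use (H2) and the identity $T_j(2b)+2b=2T_{j+1}(b)$.

*Right endpoint.* If $r>N$ the endpoints coincide, so let $r\le N$. Since $I(v)/v$ is nonincreasing,
$$\frac{td_0}y\le\frac{tI_N(b)}b\le\frac{\min\{T_j(b),T_{j+1}(b)\}}b\le j+1+\frac{2^{-j}-2b}y=\frac{T_j(y)+d_0}y .$$
The third inequality holds because its right side is monotone in $y\in[b,2b]$, with endpoint values $T_j(b)/b$ and $T_{j+1}(b)/b$. Thus $(t-1)d_0\le U(y)$. Together with (H1), this gives $\Gamma(x)=td_1+(t-1)d_0+d_0=2tI_N(b)$. ∎

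**Lemma 8.** *Condition (H1) holds if $U=T_0$, if $x=0$, or if $x\ge\frac14$. For $x\in(2^{-j-1},2^{-j}]$ with $j\ge2$, it holds provided that*
$$x\Big(\frac1{d_1}-\frac1{d_0}\Big)\ge1-\frac1j.\tag{10}$$

*Proof.* Let $x>0$ and $r\le N$, and choose $j$ with $U(x)=T_j(x)$, taking $j=0$ if $U=T_0$. By (9), $t(d_0+d_1)\le T_j(x)+T_j(y)$. So it suffices to show
$$T_j(y)/d_0\le T_j(x)/d_1.$$
For $j=0$, this is the monotonicity of $(1-v)/I(v)$. For $j=1$, it says $d_1\le d_0$, which holds because $x\le\frac12$. In general it says $T_j(x)(1/d_1-1/d_0)\ge j-1$, which follows from (10) and $T_j(x)\ge jx$. ∎

**Lemma 9.** *Let $b<\frac12$, and let $r'$ be the radius of $2b$. Then (H2) holds if $r'\ge N/2+1$. When $r'<N/2+1$, it holds in each of the following cases:*

- *(a) $r>N/2$ and $t\le\sigma_{\lceil N/2\rceil}$;*
- *(b) $r\le N/2$, and either $x=0$ or $t\le2m$;*
- *(c) $r\le N/2$, $t>2m>0$, and $k\ge t+(\frac74t-1)m$.*

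*Proof.* The inequality in (H2) is affine in $t$ and holds at $t=1$. If $r'\ge N/2+1$, then (6) and (7) show that it also holds at $t=1/(2I_N(b))$. By (9), our $t$ lies between these two values.

Now let $r'<N/2+1$. Condition (H2) can be rewritten as
$$t(x+u)\ge(t-1)F(r'-1).\tag{11}$$

(a) We have $F(r'-1)\le\frac12$. By (5), $x\ge F(N/2-1)\ge\frac12(1-1/t)$. This gives (11).

(b) Since $r\le r'\le N+1-r$, symmetry and unimodality give $I(2b)\ge d_0$. So the left side of (H2) minus the right side is at least $2x-td_1\ge0$.

(c) The intervals $[0,r-1]$ and $[r,r']$ both have $f$-mass $x$. Since $1+\chi(s)=N/(N-\lfloor s\rfloor)$,
$$x+u=\int_0^{r-1}\frac{Nf(s)}{N-\lfloor s\rfloor}\,ds,\qquad F(r'-1)=\int_r^{r'}\frac{Nf(s)}{N-\lfloor s\rfloor}\,ds.$$

Let $S$ have density $f$, conditioned on $S\le r-1$. The function $F$ is convex on $(-\infty,r-1]$. Monotonicity of $I(v)/v$ gives $F(r-1-i)\le x(1-1/m)^i$ for integers $i\ge1$. The trapezoid bound therefore yields
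$$\mathbb E(r-1-S)=\frac1x\int_{-\infty}^{r-1}F\le m-\frac12 .$$
Also $\mathbb E(S-\lfloor S\rfloor)\le\frac12$, because $f$ is constant between consecutive integers. Thus $\mathbb E\lfloor S\rfloor\ge r-1-m$, and Jensen's inequality gives
$$x+u\ge\frac{xN}{k+m}.$$

As in (8), the radius of $y+\theta x$ is at most $r+\theta m$ for $0\le\theta\le1$. The hypotheses imply $t>2$ and hence $k-1\ge\frac32m$. Therefore
$$F(r'-1)\le\int_0^1\frac{xN\,d\theta}{k-1-\theta m}\le\frac{xN}2\Big(\frac1{k-1}+\frac1{k-1-m}\Big)\le\frac{xN}{k-1-\frac34m}.$$
So (11) follows from $t(k-1-\frac34m)\ge(t-1)(k+m)$, which is exactly the assumed bound on $k$. ∎

## 4. Proof of Theorem 1

**Proposition 10.** *Let $C\subseteq Q_{N+1}$ have measure $b=F_N(r)$, and let $t\ge0$. If $t\le\max\{1,\sigma_{\lfloor k\rfloor}\}$ or $r\ge(N+3)/2$, then*
$$\Psi_t(C)\ge\min\{1-b,\,tI_N(b)\}.$$

*Proof.* We induct on $N$. The cases $N=0$ and $b\in\{0,1\}$ are immediate. Decreasing $t$ if necessary, we may assume $tI_N(b)\le1-b$. If $t\le1$, then $\Psi_t=t\Psi_1$ and Lemma 6 applies. So let $t>1$ and let $C$ be compressed.

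We apply Lemma 7 with $U=T_0$. Assumption (9) follows from (7) if $t\le\sigma_{\lfloor k\rfloor}$, and from $b\ge\frac12$ otherwise. Lemma 8 gives (H1). It remains to check the sections and (H2).

A section whose measure has radius $\rho\ge N/2+1$ is covered by the induction hypothesis for every value of the parameter. For any other section, put
$$K'=\lfloor N-\rho\rfloor\ge\lfloor N/2\rfloor-1.$$
Such a section is covered if it is empty, or if its parameter ($t$ for $C_1$, and $t-1$ for $C_0$) is at most $\max\{1,\sigma_{K'}\}$.

*Case 1: $r\ge(N+3)/2$.* Applying (6) with $N+1$ in place of $N$ gives
$$t\le\sigma_{\lfloor N/2\rfloor+1}-1\le\sigma_{K'+2}-1\le\sigma_{K'}.$$
So both sections are covered, and (H2) is vacuous.

*Case 2: $t\le\sigma_K$, where $K=\lfloor k\rfloor$.* If $C_1$ is nonempty, its radius is at most $r-1$ by Lemma 6. Then $K'\ge K$, so $C_1$ is covered.

For $C_0$ we may assume $t>2$, so that $K\ge5$. It suffices to show $\sigma_K-\sigma_{K'}\le1$. If $r>N/2$, this follows from $K\le\lceil N/2\rceil\le K'+2$.

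Suppose $r\le N/2$. Then (8) and (6) give $K-K'\le1+\lceil m\rceil$ and $m\le\sigma_{\lceil N/2\rceil}\le\sigma_K$. We also have $K'\ge2$. Indeed, if $m\le2$ then $K'\ge K-3$, and if $m>2$ then $N\ge9$. Now (4), with $\sigma_K>2$ and $\sigma_{K'}\ge\frac43$, gives
$$\sigma_K-\sigma_{K'}\le\frac45\cdot\frac{2+\sigma_K}{\sigma_K+\sigma_{K'}}\le1.$$

Finally we check (H2) using Lemma 9. If $r>N/2$, then $K\le\lceil N/2\rceil$, so the hypothesis of (a) holds. If $r\le N/2$ and that of (b) fails, then $t>2m\ge2$. In this case (4) gives
$$t+\big(\tfrac74t-1\big)m\le\tfrac78t^2+\tfrac12t\le\frac{5t^2-1}4\le K\le k,$$
which is the hypothesis of (c). ∎

*Proof of Theorem 1.* Suppose first that $n=2j$. Take $C=B\cup W$ and $N=2j-1$. Then $r=k=j$ and $I_N(\frac12)=1/(2\sigma_j)$. Proposition 10 gives $\Psi_{\sigma_j}(C)\ge\frac12$, so
$$e(A,B)+\sigma_j|W|\ge2^{n-1}.$$
For $n=2j-1$, the same inequality follows by taking the product of the partition with $\{0,1\}$. In both cases $\sigma_j=2^{n-1}/\binom n{\lfloor n/2\rfloor}$. ∎

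## 5. Proof of Theorem 2

We run the same induction with $U=T$. This needs some Gaussian and binomial estimates.

For $z\ge0$ let $\lambda=\varphi(z)/\Phi(-z)$, $\eta=\lambda-z>0$ and $V=\lambda/\eta$. Then $\lambda'=\lambda\eta$ and $z/\lambda=1-1/V$. The function $\lambda$ is convex (Sampford [14]), so $\lambda\eta\ge\lambda'(0)=2/\pi$.

**Lemma 11.** *We have $V(z)\ge\log_2(1/\Phi(-z))$, with strict inequality for $z>0$. Moreover, $T/G$ is strictly decreasing on $(0,\frac12]$.*

*Proof.* Put $H=1-z\eta-\frac32\eta^2$. Then
$$\eta'=-H-\tfrac12\eta^2,\qquad H'=(z+2\eta)H-\tfrac12z\eta^2.$$
If $H$ were negative somewhere, it would decrease from that point on. But $H\to0$ at infinity, since $\eta\sim1/z$. Hence $H\ge0$, and
$$V'=\lambda-\frac{\lambda\eta'}{\eta^2}\ge\frac32\lambda>\frac\lambda{\ln2}=\frac d{dz}\log_2\frac1{\Phi(-z)}.$$
Both functions equal 1 at $z=0$, which proves the first claim.

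For $v=\Phi(-z)\in(2^{-j-1},2^{-j})$ with $j\ge1$, we now have $V>j$. Therefore
$$\frac{vT'(v)}{T(v)}\le1-\frac1j<\frac z\lambda=\frac{vG'(v)}{G(v)},$$
which proves the second. ∎

We use two classical facts about the binomial distribution [6, Chapter VII]. The first is the local limit theorem, which gives $\sqrt N\,I_N\to2G$ uniformly. The second is that
$$\ln F\big(\tfrac12(N-z\sqrt N)\big)\sim-z^2/2\qquad\text{when }z\to\infty\text{ and }z=o(\sqrt N).$$

**Lemma 12.** *There are absolute constants $m_0\ge4$ and $c_0>0$ such that the following holds whenever $r\le N/2$ and $x>0$. If $m<m_0$, then $x\le2^{-c_0N}$. If $m\ge m_0$, then:*

- *(a) inequality (10) holds for every $j\ge2$ with $x\le2^{-j}$;*
- *(b) $m^2T(x)/x\le\frac25N$;*
- *(c) if $x\le\frac14$, then either $m^2T(x)/x\le\frac15N$ or $\dfrac{T(2b)}{I(2b)}\le\dfrac{T(b)}{I_N(b)}-1$.*

*Proof.* Write $s=r-1$, $z=(N-2s)/\sqrt N$ and $L=\log_2(1/x)$. Note that $T(x)/x\le L$.

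Suppose there is a sequence of counterexamples to (a), (b) or (c) with $m\to\infty$. By (6), $N\to\infty$. Passing to a subsequence, we may assume that $z$ converges in $[0,\infty]$.

*Finite limit.* Evaluate $z,\lambda,\eta,V,L$ at the limit. Then $x$ and $b$ tend to $\Phi(-z)$, and $m/\sqrt N\to1/(2\lambda)$. The ratio $d_1/d_0$ is an average of $\chi$ over $[s,s+1]$, so $\sqrt N(1-d_1/d_0)\to2z$.

The left side of (10) equals $m(1-d_1/d_0)$, and hence tends to $1-1/V$. Only finitely many $j$ are relevant, and for these $V>L\ge j$ by Lemma 11. So (a) holds eventually. Next,
$$\limsup\frac{m^2T(x)}{xN}\le\frac L{4\lambda^2}\le\frac1{4\lambda\eta}\le\frac\pi8<\frac25,$$
so (b) holds eventually. The second alternative in (c) holds eventually because $T/G$ is strictly decreasing. This is a contradiction.

*Infinite limit.* Let $S$ have density $f$. Then
$$u/x=\mathbb E[\chi(S)\mid S\le s]\le s/(N-s),$$
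so $m\le(N-s)/(N-2s)$. Since $m\to\infty$, it follows that $z=o(\sqrt N)$ and $m^2\le(1+o(1))N/(4z^2)$. Also $L\sim z^2/(2\ln2)$. Hence, eventually,
$$m^2L\le(1+o(1))\frac N{8\ln2}<\frac N5.$$
This gives (b) and (c).

For (a), monotonicity of the likelihood ratio $\chi$ shows that $S-1$ conditioned on $S\le s+1$ is stochastically dominated by $S$ conditioned on $S\le s$. Also $\chi(v+1)-\chi(v)\le4/N$ for $0\le v\le s$. Therefore
$$\frac xy=\mathbb E[\chi(S)\mid S\le s+1]\le\mathbb E[\chi(S+1)\mid S\le s]\le\frac ux+\frac4N.$$
Since $d_0\ge d_1$, we have $y/d_0\le m+1$. Thus, eventually,
$$1-x\Big(\frac1{d_1}-\frac1{d_0}\Big)=\Big(\frac xy-\frac ux\Big)\frac y{d_0}\,m\le\frac{4m(m+1)}N<\frac1L\le\frac1j.$$
This is again a contradiction, so a suitable $m_0$ exists.

Finally, suppose $N\to\infty$ and $s/N\to\frac12$. Then $\chi\to1$ uniformly within any bounded distance of $s$, so $m\to\infty$. Hence $m<m_0$ forces $s\le(\frac12-\delta)N$ for large $N$, where $\delta>0$ is absolute. Hoeffding's inequality then gives $x\le2^{-c_0N}$. For bounded $N$, use $x\le\frac12$. ∎

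**Proposition 13.** *There is an absolute $\kappa_0>0$ such that, if $C\subseteq Q_{N+1}$ has measure $b=F_N(r)$ and $0\le t\le\kappa_0k$, then*
$$\Psi_t(C)\ge\min\{T(b),\,tI_N(b)\}.$$

*Proof.* Choose $\kappa_0$ sufficiently small in terms of $m_0$ and $c_0$, and induct on $N$. As before, we may assume that $C$ is compressed, $0<b<1$, $tI_N(b)\le T(b)$ and $t>1$. Then $N+1>1/\kappa_0$, so $N$ is large. We verify the hypotheses of Lemma 7 with $U=T$.

*Condition (H1).* By Lemma 8 we may assume $0<x<\frac14$. Then $r\le N/2$ by (5). If $m\ge m_0$, use Lemmas 8 and 12(a). Otherwise
$$T(x)/d_1\ge T(x)/x\ge c_0N-1\ge t.$$
So (H1) holds. In particular,
$$tm\le m^2T(x)/x\qquad\text{if }x>0\text{ and }r\le N.\tag{12}$$

*The sections.* If $C_1$ is nonempty, its radius is at most $r-1$, so the induction hypothesis applies to it.

Let $\rho$ be the radius of $Y$. If $\rho\ge N/2+1$, Proposition 10 covers $C_0$, since $T\le T_0$. Otherwise put $k'=N-\rho>N/2-1$. We need $t-1\le\kappa_0k'$, which is immediate if $k-k'\le1/\kappa_0$. If $k-k'>1/\kappa_0$, then $r\le N/2$, and (8) gives $m>1/\kappa_0-1\ge m_0$. By (12) and Lemma 12(b),
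$$t\le\frac{2N}{5m}\le\kappa_0\Big(\frac N2-1\Big)\le\kappa_0k'.$$

*Condition (H2).* By Lemma 9 we may assume $r'<N/2+1$. Since $N$ is large, (5) then forces $r\le N/2$. By Lemma 9(b) we may also assume $t>2m>0$, and then (12) forces $x<\frac14$.

If $m<m_0$, then $t+\frac74tm\le3m_0\kappa_0k\le k$, so Lemma 9(c) applies. If $m\ge m_0$ and the first alternative in Lemma 12(c) holds, then (12) gives $t+\frac74tm\le2tm\le\frac25N\le k$, so it applies again.

Under the second alternative, the inequality in (H2) holds at $t=T(b)/I_N(b)$, because $T(2b)+2b=2T(b)$. It also holds at $t=1$, and hence at all intermediate values. ∎

*Proof of Theorem 2.* Take $N=n-1$ and $C=B\cup W$, and let $t\le\kappa_0n/4$. If $t\le1$ or $r\ge(N+3)/2$, use Proposition 10. Otherwise $n\ge4$ and $k>(n-2)/2\ge n/4$, so Proposition 13 applies. Since $I_n\le I_{n-1}$, this proves (1) for $t\le\kappa_0n/4$.

Next we claim that
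$$\frac{T(b)}{I_n(b)}=O\Big(\sqrt{n\log_2(1/b)}\Big)\qquad(2^{-n}\le b\le\tfrac12).\tag{13}$$
For $b\ge\frac14$ this follows from (6). For $b<\frac14$ and $n$ large, apply Lemma 12 with $N=n+1$ and with the given $b$ in the role of $x$. Write $L=\log_2(1/b)\le n$. The ratio in (13) is at most $m_0L$ if $m<m_0$, and at most $\sqrt{NL}$ otherwise. This proves the claim.

If $\kappa$ is small enough and $b\ge2^{-\kappa n}$, then (13) shows that $t=T(b)/I_n(b)$ is at most $\kappa_0n/4$. With this $t$, inequality (1) becomes (2). ∎

## 6. Proof of Theorem 3

The edge isoperimetric theorem states that $\nabla_n(a)=2^n\operatorname{Tak}(a/2^n)$, with equality for the initial segments of the binary order [11, 13].

For $g:Q_\ell\to[0,1]$, put $D_ig(\zeta)=\frac12(g(\zeta)-g(\zeta^i))$, where $\zeta^i$ is $\zeta$ with coordinate $i$ flipped. Let $\operatorname{TV}(g)=\sum_i\|D_ig\|_1$. Integrating over level sets gives
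$$\operatorname{TV}(g)\ge\int_0^1\operatorname{Tak}\big(\mu(g>s)\big)\,ds,\tag{14}$$
with equality when the level sets are binary initial segments.

### The construction

Take $\theta_i,p_i$ attaining $\mathcal E(\alpha,\omega)$. Let $g=\sum_i\theta_i1_{L_i}$, where $L_i\subseteq Q_\ell$ is the binary initial segment of size $\lfloor2^\ell p_i\rfloor$.

In the fibre $\{\zeta\}\times Q_{n-\ell}$, let $A$ be a Hamming ball about $0$ whose measure tends to $g(\zeta)$. Let $W$ be the next sphere, and let $B$ be the rest. If $g(\zeta)$ is 0 or 1, put the whole fibre in $B$ or $A$, respectively. For fixed $\ell$, as $n\to\infty$,
$$\mu(A)\to\mathbb Eg,\qquad\tfrac{\sqrt n}2\mu(W)\to\mathbb EG(g),\qquad2^{-n}e(A,B)\to\operatorname{TV}(g).$$
As $\ell\to\infty$, these three limits tend respectively to $\alpha$, to a number at most $\omega$, and to $\mathcal E(\alpha,\omega)$. Letting $\ell$ grow slowly with $n$ gives the required sequence.

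### The lower bound

Pass to a subsequence along which $2^{-n}e(A,B)\to\varepsilon<\infty$. By Lemma 5 with $A$ and $B$ exchanged, we may assume that $A$ and $A\cup W$ are compressed.

Fix a large $\Lambda$ and put $\ell=\lceil\Lambda\sqrt n\rceil$. For $\zeta\in Q_\ell$, let $g(\zeta)$ be the measure of the section of $A\cup W$ whose first $\ell$ coordinates equal $\zeta$. Then $\mathbb Eg\to\alpha$.

**Step 1: the fibres are separated mainly by vertices.** Let $A'$ be the set of $\xi\in A$ that have a neighbour in $B$ in some direction $i>\ell$. By compression, changing any 0 among the first $\ell$ coordinates of such a $\xi$ to a 1 also gives a vertex of $B$. The set of vertices with fewer than $\ell/3$ such zeros has measure at most $\exp(-\ell/18)$. Hence
$$\mu(A')\le\frac{3\cdot2^{-n}e(A,B)}\ell+\exp(-\ell/18).$$
Within each fibre, the inner vertex boundary of $A\cup W$ lies in $A'\cup W$. Applying Lemma 6 in each fibre, together with the local limit theorem, gives
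$$\mathbb EG(g)\le\omega+\frac{3\varepsilon}{2\Lambda}+o(1).\tag{15}$$

**Step 2: reduction to boundedly many coordinates.** Let $e_i$ be the number of $A$–$B$ edges in direction $i$. Then
$$a_i:=\|D_ig\|_1\le2^{-n}e_i+\mu(W).\tag{16}$$
Hence $\sum_{i\le\ell}a_i\le M$ for some $M$ independent of $n$.

We now use Friedgut's junta argument [8]. For $\gamma>0$, let $J=\{i:a_i\ge\gamma\}$, so that $|J|\le M/\gamma$. Let $\bar g$ be the conditional expectation of $g$ given the coordinates in $J$. Bonami's inequality [3] states that $\sum_S2^{-|S|}\hat h(S)^2\le\|h\|_{3/2}^2$ for every real function $h$ on the cube. Apply it to $D_ig$ for $i\notin J$, and note that $\sum_S|S|\hat g(S)^2\le M$. For every $d\ge1$ we obtain
$$\|g-\bar g\|_2^2\le\frac Md+2^d\sum_{i\notin J}a_i^{4/3}\le\frac Md+2^dM\gamma^{1/3}.$$
This is arbitrarily small for suitable $d$ and $\gamma$ independent of $n$. Moreover, (16) gives
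$$\operatorname{TV}(\bar g)\le\sum_{i\in J}a_i\le\varepsilon+o(1).$$
Now use (15) and the uniform continuity of $G$. For every $\delta>0$ we obtain a $[0,1]$-valued function $\bar g$ on some cube such that
$$|\mathbb E\bar g-\alpha|\le\delta,\qquad\mathbb EG(\bar g)\le\omega+\delta,\qquad\operatorname{TV}(\bar g)\le\varepsilon+\delta.$$

**Step 3: three level sets suffice.** Suppose this cube has $q$ vertices. The decreasing rearrangement of $\bar g$ on $[0,1]$ is $\sum_{i=0}^q\theta_i1_{[0,i/q]}$ for some probability vector $\theta$. By (14),
$$\sum_i\theta_i\operatorname{Tak}(i/q)\le\varepsilon+\delta.$$
Consider the polytope of probability vectors having the same values of $\sum_i\theta_i\,i/q$ and $\sum_i\theta_i\operatorname{Tak}(i/q)$. The function
$$\theta\mapsto\int_0^1G\Big(\sum_i\theta_i1_{[0,i/q]}\Big)$$
is concave, so it attains its minimum at a vertex of this polytope. A vertex has at most three nonzero entries.

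For weights $\theta_1,\theta_2,\theta_3$ at positions $p_1\le p_2\le p_3$, the integral equals $(p_2-p_1)G(\theta_1)+(p_3-p_2)G(\theta_3)$. So the constraints defining $\mathcal E(\alpha,\omega)$ hold to within $\delta$, with objective value at most $\varepsilon+\delta$. Letting $\delta\to0$ and using compactness gives $\mathcal E(\alpha,\omega)\le\varepsilon$. ∎

## 7. Proof of Theorem 4

**Part 1.** We may assume that $n$ is large, since $e(A,B)+|W|\ge1$. Define $\ell\ge1$ by $\binom n{<\ell}\le a<\binom n{\le\ell}$.

*Suppose first that $\ell>n/100$.* Let $\beta=2^{-n}\min\{a,2^n-a\}$. Then
$$\nabla_n(a)=O(2^nT(\beta)),\qquad\partial_n(a)=O(2^nI_n(\beta)).$$
The first bound follows from $\operatorname{Tak}(\beta)\le\sum_i\min\{\beta,2^{-i-1}\}$. For the second, take a set lying between two consecutive balls. Its boundary has size at most $\binom n{\le\ell}-a+\binom n{\ell+1}$. This is at most $2\cdot2^nI_n(\beta)$ if $a>2^{n-1}$. If $a\le2^{n-1}$, the bound follows because the layers $\ell-1,\ell,\ell+1$ have comparable sizes.

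By (13) and the monotonicity of $(1-b)/I_n(b)$, we have $T(b)/I_n(b)=O(n)$ for $2^{-n}\le b<1$. Thus (1), with $t=\min\{\kappa n,T(b)/I_n(b)\}$, gives (2) up to an absolute constant for all such $b$.

If $a>2^{n-1}$, then $b=\beta$ and we are done. If $a\le2^{n-1}$, we may assume $|W|\le a/2$, because $\partial_n(a)=O(a)$. Now exchange $A$ and $B$, so that $b=\mu(A\cup W)\in[\beta,\frac34]$. Concavity gives $T(b)\ge T(\beta)/4$ and $I_n(b)\ge I_n(\beta)/4$, and again we are done.

*Now suppose that $\ell\le n/100$.* Clearly $\nabla_n(a)\le an$. Consider the sets
$$S_i=\{\xi:\xi_{i+1}+\dots+\xi_n<\ell\}\qquad(0\le i\le n).$$
Their sizes run from at most $a$ up to $2^n$, at most doubling at each step. The vertex boundary of $S_i$ has size at most $(n/\ell)|S_i|$. Taking a subset of size $a$ of an $S_i$ with $a\le|S_i|\le2a$ shows that $\partial_n(a)\le4an/\ell$.

We may assume that $A$ is compressed. Each $\xi\in A$ has fewer than $3\ell$ ones among its first $\lfloor n/2\rfloor$ coordinates. Otherwise $A$ would contain every vector of weight $3\ell$ supported on the remaining coordinates, and there are at least
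$$\Big(\frac n{6\ell}\Big)^{3\ell}\ge\Big(\frac{3n}\ell\Big)^\ell\ge\binom n{\le\ell}>a$$
of these.

It follows that at least $a(\lfloor n/2\rfloor-6\ell)\ge an/3$ edges leave $A$ in the first $\lfloor n/2\rfloor$ directions. Each vertex outside $A$ receives at most $3\ell$ of them. Hence $e(A,B)+3\ell|W|\ge an/3$, which proves Part 1.

**Parts 2 and 3.** If $a/2^n\to\alpha\in(0,1)$, then
$$\nabla_n(a)\sim2^n\operatorname{Tak}(\alpha),\qquad\partial_n(a)\sim2^{n+1}G(\alpha)/\sqrt n .$$
In the second formula, the lower bound is Lemma 6 applied to the complement. For the upper bound, take a ball together with part of the next layer. Choose that part inside an increasing set that depends on a slowly growing number of coordinates and has asymptotically the required density.

For Part 2 we may assume $|W|\le\partial_n(a)=o(2^n)$. Exchanging $A$ and $B$ if necessary, we have $b=\mu(B\cup W)\to2^{-j}$. Apply (1) with $t=T(b)/I_n(b)=O(\sqrt n)$. Since $T(2^{-j})=\operatorname{Tak}(2^{-j})$, this gives $R_n(a)\ge1-o(1)$.

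For Part 3, let $\delta=2^{-j}$ and $\alpha=\frac12-\delta$. Taking $\theta=(2\delta,1-2\delta,0)$ and $p=(0,\frac12,\frac12)$ shows that
$$\mathcal E(\alpha,\omega)\le\alpha\qquad\text{for }\omega=\tfrac12G(2\delta)=O(\delta\sqrt j).$$
On the other hand, $\operatorname{Tak}(\alpha)=\alpha+(j-1)\delta$.

The construction in Section 6 can be adjusted to have $|A|=a$ exactly. To do so, change the measures of its balls by $o(1)$, allowing partial outer layers as in the upper bound for $\partial_n(a)$ above. This does not affect the three limits in the construction. Hence
$$\limsup R_n(a)\le\frac\alpha{\alpha+(j-1)\delta}+O(\delta\sqrt j),$$
which is less than 1 for large $j$. ∎
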